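\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\qed{{\hfill $\diamondsuit$}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\d{{\partial}}
\def\cE{{\cal E}}
\def\cL{{\cal L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
}

\title{A Witten--Kontsevich theorem\\ for all double Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In~\cite{GJV} I.~P.~Goulden, D.~M.~Jackson, and R.~Vakil proved that
double Hurwitz numbers with a single preimage of~$0$ are polynomials
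in the multiplicities over~$\infty$. They conjectured that the
coefficients are intersection numbers on a compactified Picard variety.
S.~Shadrin and D.~Zvonkine collected the leading coefficients into a
series~$F$ and showed that $U=\d^2F/\d t_0^2$ is a $\tau$-function of
the KP hierarchy and a solution of the linearized KP equations
\cite[Theorem~2]{SZ}. This was extended to the lower coefficients
in~\cite{Shadrin} and to completed cycles in \cite[Section~7]{SSZ}.
All three results assume that $0$ has only one preimage. General double
Hurwitz numbers are merely piecewise polynomial, so the definition
of~$F$ does not apply to them.

In this paper we remove the assumption. The moments of double Hurwitz
numbers with respect to the multiplicities over~$0$ turn out to be
polynomials. Their leading coefficients form a series~$\Phi$ for which
the Witten--Kontsevich theorem has an exact counterpart: $e^\Phi$ is
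the only normalized $\tau$-function of the two-dimensional Toda
hierarchy that satisfies the string equation. The series $U$ is the
coefficient of one linear term of~$\Phi$.

We also treat the lower coefficients and completed cycles, and we find
a full set of Virasoro constraints. In the case of one preimage of~$0$,
such constraints were asked for in \cite[Section~3]{GJV} and again in
\cite[Section~3.3]{Shadrin}.

Everything below is a statement about Hurwitz numbers. We do not use
the conjecture of~\cite{GJV}, and we claim no geometric meaning for
the new coefficients.

Our starting point is A.~Okounkov's Toda $\tau$-function for double
Hurwitz numbers~\cite{Okounkov}. On the side of $\infty$ we use the
change of variables of~\cite{SZ}, in the spirit
of~\cite{Kazarian,Shadrin}. On the side of~$0$ we introduce a second
one, which involves the lattice variable of the hierarchy. The main
tool is the well-known relation between factorizations into
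transpositions and the heat equation on the unitary group
(see~\cite{Levy}); the factor that converts this equation into the
heat equation on the Lie algebra is that of Duflo~\cite{Duflo}.
This leads to the Gaussian matrix model with an external source.
Integrable properties of such integrals were studied
in~\cite{ZinnJustin,Wang}. Their limit for matrices of size zero was
computed by E.~Br\'ezin and S.~Hikami \cite[Appendix~C]{BH}, and the
one-preimage part of Formula~(\ref{Eq:matrix}) below can be obtained
by comparing their result with that of~\cite{GJV}. Virasoro constraints
are derived by the usual integration by parts~\cite{MM1}, followed by a
conjugation like the one used for single Hurwitz numbers in~\cite{MM2}.

\subsection{The brackets}

Let $a=(a_1,\dots,a_m)$ and $b=(b_1,\dots,b_n)$ be nonempty lists of
positive integers with the same sum~$d$. Put $r=2g-2+m+n$.

\begin{definition}
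The {\em double Hurwitz number} $h_{g;a,b}$ counts connected genus~$g$
coverings of the sphere with numbered preimages of $0$ of
multiplicities $a_j$, numbered preimages of $\infty$ of
multiplicities~$b_i$, and $r$ further simple branch points at fixed
positions. Each covering has weight $1/|{\rm Aut}|$.
\end{definition}

First let $m=1$. With $S(z)=\sinh(z/2)/(z/2)$,
Theorem~3.1 of~\cite{GJV} reads
\begin{equation}\label{Eq:onepart}
\frac{h_{g;d,b}}{r!\,d}=d^{\,2g-3+n}\,[z^{2g}]\,
\frac{S(b_1z)\cdots S(b_nz)}{S(z)}.
\end{equation}
For $2g-2+n>0$ and $\sum d_i+2k=4g-3+n$, the coefficient of
$\prod b_i^{d_i}$ in this polynomial is written
$(-1)^k\left<\tau_{d_1}\cdots\tau_{d_n}\Lambda_{2k}\right>$. Put
$$
F_u=\sum_{k,\,n,\,d_1,\dots,d_n}\frac{(-u^2)^k}{n!}
\left<\tau_{d_1}\cdots\tau_{d_n}\Lambda_{2k}\right>
t_{d_1}\cdots t_{d_n}.
$$
The series studied in~\cite{SZ} are $F=F_u|_{u=0}$ and
$U=\d^2F/\d t_0^2$.

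Now let $m$ be arbitrary. For a list $l=(l_1,\dots,l_m)$ of nonnegative
integers with sum $|l|$, define the {\em moment}
\begin{equation}\label{Eq:moment}
P_{g;l}(b)=\sum_{a_1+\dots+a_m=d}\frac{h_{g;a,b}}{r!}\;
\frac{a_1^{l_1}}{l_1!}\cdots\frac{a_m^{l_m}}{l_m!}.
\end{equation}

\begin{proposition}\label{Prop:poly}
The moment $P_{g;l}(b)$ is a polynomial in $b_1,\dots,b_n$ of degree
at most $D=2r+|l|-n$. The only exception is $P_{0;0}(b_1)=1/b_1$.
\end{proposition}

We leave the exception aside. For $\sum d_i=D-k$, denote the
coefficient of $\prod b_i^{d_i}$ in $P_{g;l}$ by
$\left<\tau_{d_1}\cdots\tau_{d_n}\sigma_{l_1}\cdots\sigma_{l_m}
\right>^{(k)}$. The bracket is zero if no genus fits. Our generating
series are
$$
\Phi_u=\sum_{k\ge0}\sum_{m,n\ge1}\frac{u^k}{m!\,n!}\sum_{d_i,\,l_j}
\left<\tau_{d_1}\cdots\tau_{d_n}\sigma_{l_1}\cdots\sigma_{l_m}
\right>^{(k)}t_{d_1}\cdots t_{d_n}\,y_{l_1}\cdots y_{l_m}
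$$
and its leading part $\Phi=\Phi_u|_{u=0}$. They are power series in $u$
and the $t_d$ with coefficients in the ring $R=\Q[y_0,y_1,\dots]$.

Passing to moments loses nothing. Indeed, a function on a finite set
of lattice points is determined by its moments, so $\Phi_u$ determines
all double Hurwitz numbers. Further, $h_{g;a,b}$ is piecewise polynomial
of degree $4g-3+m+n$ \cite[Theorem~2.1]{GJV}. Viewing~(\ref{Eq:moment})
as a Riemann sum, we see that its part of degree~$D$ is obtained by
keeping the top degree part of $h_{g;a,b}$ and integrating over the
simplex $\sum a_j=d$. Hence knowing $\Phi$ amounts to knowing these top
degree parts in all the chambers of polynomiality.

Appending a variable $b_{n+1}=0$ multiplies the right-hand side
of~(\ref{Eq:onepart}) by~$d$. Therefore, at $y_0=y_1=\dots=0$,
\begin{equation}\label{Eq:linear}
\frac{\d\Phi}{\d y_1}=U,\qquad
\frac{\d\Phi_u}{\d y_0}=\frac{\d F_u}{\d t_0}+\frac{u^2}{24}.
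\end{equation}

\subsection{Results}

As in~\cite{SZ}, we set $T_k=t_{k-1}/(k-1)!$. The definition of a Toda
$\tau$-function is recalled in Section~\ref{Sec:Toda}.

\begin{theorem}\label{Thm:main}
The series $e^\Phi$ is a $\tau$-function of the Toda hierarchy with
times $T_1,T_2,\dots$ and $y_1,y_2,\dots$ and lattice variable~$y_0$.
We have the string equation
\begin{equation}\label{Eq:string}
\frac{\d\Phi}{\d t_0}=\sum_{d\ge1}t_d\frac{\d\Phi}{\d t_{d-1}}
+t_0y_0+y_1.
\end{equation}
These two properties characterize $\Phi$ among the series in
$R[[t_0,t_1,\dots]]$ that vanish when all $t_d=0$ and when all $y_l=0$.
\end{theorem}

The theorem of~\cite{SZ} is the part of this statement of first order
in~$y_1$; see Remark~\ref{Rem:SZ}. Giving numerical values to the~$y_l$,
we get a family of solutions of the KP hierarchy. This family cannot be
enlarged.

\begin{theorem}\label{Thm:all}
Let $y_0,y_1\in\C$. Every series in $\C[[t_0,t_1,\dots]]$ without
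constant term that satisfies the KP hierarchy in the variables $T_k$
and Equation~{\rm(\ref{Eq:string})} equals $\Phi$ for a unique choice
of $y_2,y_3,\ldots\in\C$.
\end{theorem}

To describe the lower coefficients, let $B_{2\nu}$ be the Bernoulli
numbers and put
$$
c=u^2\,\frac{4y_0^3-y_0}{24},\qquad
Q=-\frac u2\,y_0y_1+\sum_{\nu\ge1}\frac{B_{2\nu}u^{2\nu}}{4\nu}
\sum_{i+j=2\nu}\frac{(-1)^j}{i!\,j!}\,y_iy_j .
$$
Here and below, indices with a prescribed sum are nonnegative. Let
$J_0=y_0$ and $J_k=k\,\d/\d T_k$ for $k\ge1$. Replacing each $y_k$
by $J_k$ in $Q$ gives a differential operator~$\widehat Q$.

\begin{theorem}\label{Thm:matrix}
Let $M$ be a Hermitian $N\times N$ matrix and let $y_l=\tr M^l$ for all
$l\ge0$. Then, as formal series in the $T_k$,
\begin{equation}\label{Eq:matrix}
e^\Phi=\int\exp\Bigl(\sum_{k\ge1}\frac{T_k}k\tr X^k
-\frac12\tr(X-M)^2\Bigr)\,dX,
\end{equation}
where $X$ runs over Hermitian matrices and
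$\int e^{-\tr X^2/2}dX=1$. Moreover, for independent variables $y_l$,
\begin{equation}\label{Eq:Bernoulli}
e^{\Phi_u}=e^{-c-Q}\;e^{\widehat Q}\;e^\Phi .
\end{equation}
\end{theorem}

Thus the top degree parts determine all double Hurwitz numbers.
Formula~(\ref{Eq:Bernoulli}) plays the role that Mumford's formula plays
for Hodge integrals (see~\cite{Faber}).

The lower coefficients also fit into the Toda hierarchy. Let
$$
H=\sum_{g,m,n}\frac{\beta^r}{r!\,m!\,n!}\sum_{a,b}h_{g;a,b}\;
q_{a_1}\cdots q_{a_m}\,p_{b_1}\cdots p_{b_n}
$$
and consider the change of variables $\beta=u^2$,
\begin{equation}\label{Eq:chvar}
p_b=\sum_{k\ge b}(-1)^{k-b}\binom{k-1}{b-1}\frac{T_k}{u^k},\qquad
q_a=e^{au^2y_0}\sum_{l=0}^a\binom al u^ly_l .
\end{equation}

\begin{theorem}\label{Thm:chvar}
After this change of variables, the series
$$
\Psi_u=H+c+y_0\sum_{k\ge1}\frac{T_k}{k\,(-u)^k}
$$
contains no negative powers of~$u$ and equals $\Phi$ at $u=0$. Its
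exponential is a Toda $\tau$-function identically in~$u$.
\end{theorem}

Finally, for $k\ge-1$, introduce the operators
\begin{multline*}
L_k=-J_{k+2}+\sum_{j\ge1}T_jJ_{j+k}+\sum_{i+j=k}J_iJ_j\\
-\frac u2\,J_0J_{k+1}
+\sum_{\nu\ge1}\frac{B_{2\nu}u^{2\nu}}{2\nu}
\sum_{i+j=2\nu-1}\frac{(-1)^j}{i!\,j!}\,J_{i+k+1}J_j .
\end{multline*}
We also need operators $K_k$ acting on the variables~$y_l$. They are
defined by Formula~(\ref{Eq:K}); the first two are $K_{-1}=y_1$ and
$K_0=y_2+\sum l\,y_l\,\d/\d y_l$.

\begin{theorem}\label{Thm:Virasoro}
The operators $\cL_k=L_k+e^{-Q}K_ke^Q$, $k\ge-1$, satisfy
$$
\cL_k\,e^{\Phi_u}=0,\qquad [\cL_k,\cL_l]=(k-l)\cL_{k+l}.
$$
These constraints and the vanishing at $t=0$ determine $\Phi_u$.
\end{theorem}

For the brackets of~\cite{GJV}, with all the $\Lambda$-classes, the
operators $K_k$ drop out.

\begin{corollary}\label{Cor:Virasoro}
Set $J_0=0$. Then $[L_k,L_l]=(k-l)L_{k+l}$ and
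$$
L_k\,\frac{\d F_u}{\d t_0}=-\delta_{k,-1}\,t_0
\qquad\mbox{for all } k\ge-1 .
$$
These equations determine all the brackets
$\left<\tau_{d_1}\cdots\tau_{d_n}\Lambda_{2k}\right>$.
\end{corollary}

\begin{example}
For $g=0$ and $m=n=2$ we have $h_{0;a,b}=2\max(a_1,a_2,b_1,b_2)$,
see~\cite{GJV}. This is not a polynomial, but
$P_{0;0,0}=b_1^2+b_1b_2+b_2^2-b_1-b_2$ is. Its leading part gives the
terms $t_0t_2y_0^2$ and $t_1^2y_0^2$ in
\begin{align*}
\Phi={}&t_0y_1+\frac{t_0^2}2y_0+\frac{t_1}2(y_2+y_0^2)+t_0t_1y_1
+\frac{t_2}6(y_3+3y_0y_1)\\
&+\frac{t_0^2t_1}2y_0+\frac{t_0t_2}2(y_2+y_0^2)
+\frac{t_1^2}4(2y_2+y_0^2)\\
&+\frac{t_3}{24}(y_4+4y_0y_2+2y_1^2+2y_0^3+y_0)+\cdots .
\end{align*}
In Corollary~\ref{Cor:Virasoro}, the coefficient of $u^4$ for $k=2$ at
$t=0$ gives
$24\left<\tau_0\tau_3\Lambda_4\right>=\frac1{48}+\frac1{120}$. Hence
$\left<\tau_0\tau_3\Lambda_4\right>=\frac7{5760}$, in agreement
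with~(\ref{Eq:onepart}).
\end{example}

\section{Hurwitz numbers and the heat equation}
\label{Sec:heat}

In this section we prove Proposition~\ref{Prop:poly} and
Theorem~\ref{Thm:matrix}.

We write $s_\lambda(p)$ for the Schur polynomial expressed in the power
sums $p_1,p_2,\dots$. The only fact about Hurwitz numbers that the
proofs require is the character formula (see~\cite{Okounkov})
\begin{equation}\label{Eq:Schur}
e^H=\sum_\lambda e^{\beta f_\lambda}s_\lambda(p)\,s_\lambda(q),\qquad
f_\lambda=\frac12\sum_i\lambda_i(\lambda_i-2i+1).
\end{equation}

By the {\em specialization of size~$N$} we mean the substitution
$$
y_l=x_1^l+\dots+x_N^l=\tr M^l,\qquad l\ge0,
$$
where $M$ is a Hermitian matrix with eigenvalues~$x_i$. In particular,
$y_0=N$. The power sums of degrees $1,\dots,N$ are algebraically
independent, so {\em an element of $R$ is zero if its specializations
vanish for all large~$N$}. We will apply this to series coefficient by
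coefficient.

Put $\Delta=\prod_{i<j}(x_i-x_j)$ and $\d_i=\d/\d x_i$, and consider
the operator
$$
A=\frac12\sum_{i,j\ge0}(i+j+2)\,y_iy_j\frac{\d}{\d y_{i+j+2}}
+\frac12\sum_{i,j\ge1}ij\,y_{i+j-2}\frac{\d^2}{\d y_i\d y_j}.
$$
It commutes with $y_0$. If $y_l$ is given weight~$l$, then $A$ lowers
the weight by~$2$, so $e^A$ is well defined on~$R$.

\begin{lemma}\label{Lem:Laplace}
Under specialization $A$ becomes
$\frac12\Delta^{-1}\circ\sum\d_i^2\circ\Delta$ in terms of the~$x_i$,
and $\frac12\sum\d^2/\d M_{ij}\d M_{ji}$ in terms of~$M$.
\end{lemma}

\paragraph{Proof.}
Since $\Delta$ is harmonic, the first operator equals
$$
\frac12\sum_i\d_i^2+\sum_{i<j}\frac1{x_i-x_j}(\d_i-\d_j).
$$
Both operators send $y_k$ to $\frac k2\sum_{i+j=k-2}y_iy_j$. In both
cases the scalar product of the gradients of $y_i$ and $y_j$ is
$ij\,y_{i+j-2}$. Now apply the chain rule. \qed

\bigskip

Put $Y(w)=\sum_{l\ge0}y_lw^l/l!$ and denote by $\iota$ the substitution
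$\beta=u^2$, $q_a=Y(ua)$. Consider the operator
$$
\cE=e^{-c-Q}\circ e^A\circ e^Q
$$
on $R[[u]]$. It commutes with $u$ and $y_0$.

\begin{lemma}\label{Lem:eigen}
We have
$\cE\,\iota(s_\lambda(q))=e^{u^2f_\lambda}\,\iota(s_\lambda(q))$.
In particular, $\cE1=1$.
\end{lemma}

\paragraph{Proof.}
Take a specialization of size $N\ge|\lambda|$. Then
$\iota(q_a)=\sum_ie^{uax_i}$, so that
$$
\iota(s_\lambda(q))=\frac{W_\lambda}{W_\emptyset},\qquad
W_\lambda=\det\bigl(e^{u(\lambda_j-j+1/2)x_i}\bigr)_{1\le i,j\le N}.
$$
The expansion
$\log S(z)=\sum_{\nu\ge1}B_{2\nu}z^{2\nu}/(2\nu\,(2\nu)!)$ shows that
$Q$ specializes to
$-\frac{uN}2\sum x_i+\sum_{i<j}\log S(u(x_i-x_j))$. By the Vandermonde
formula,
$$
W_\emptyset=e^{-uN\sum x_i/2}\prod_{i<j}2\sinh\frac{u(x_i-x_j)}2
=u^{N(N-1)/2}\,\Delta\,e^Q.
$$
Hence, by Lemma~\ref{Lem:Laplace}, $\cE$ specializes to
$e^{-c}\,W_\emptyset^{-1}\circ e^{\sum\d_i^2/2}\circ W_\emptyset$.
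Finally, $W_\lambda$ is an eigenfunction of $\frac12\sum\d_i^2$ with
eigenvalue
$\frac{u^2}2\sum_{j=1}^N(\lambda_j-j+\frac12)^2=u^2f_\lambda+c$. \qed

\paragraph{Proof of Proposition~\ref{Prop:poly}.}
Define series $E_n$ and $C_n$ in $R[[u,w_1,\dots,w_n]]$ by
$$
E_n(w)=\cE\bigl(Y(w_1)\cdots Y(w_n)\bigr)
=\sum_\pi\prod_{I\in\pi}C_{|I|}(w_I),
$$
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$. In other
words, the $C_n$ are the cumulants of the~$E_n$. We have
$E_n|_{w_n=0}=y_0E_{n-1}$ and $E_0=1$. By induction, $C_1(0)=y_0$ and
$C_n|_{w_n=0}=0$ for $n\ge2$. Since $C_n$ is symmetric,
$C_n-\delta_{n,1}y_0$ is divisible by $w_1\cdots w_n$.

Apply $\prod_ib_i\,\d/\d p_{b_i}$ to~(\ref{Eq:Schur}) and set $p=0$.
The result is $\sum_\lambda\chi_\lambda(b)e^{\beta f_\lambda}
s_\lambda(q)$, where $\chi_\lambda(b)$ is the irreducible character
evaluated on the cycle type~$b$. On the other hand,
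$q_{b_1}\cdots q_{b_n}=\sum_\lambda\chi_\lambda(b)s_\lambda(q)$.
By Lemma~\ref{Lem:eigen}, the substitution $\iota$ thus takes this
derivative of $e^H$ to $E_n(ub_1,\dots,ub_n)$. The derivatives of $H$
are the cumulants of those of~$e^H$, whence
\begin{equation}\label{Eq:cumulant}
C_n(ub_1,\dots,ub_n)=b_1\cdots b_n\sum_{g,m,l}\frac{u^{2r+|l|}}{m!}\,
P_{g;l}(b)\,y_{l_1}\cdots y_{l_m}.
\end{equation}
A monomial in $u$ and the $y_l$ determines $g$, $m$, and the list $l$
up to order. The coefficient of $u^{2r+|l|}$ in the left-hand side is a
polynomial in the $b_i$ of degree at most $2r+|l|$. It is divisible by
$b_1\cdots b_n$, apart from the term $\delta_{n,1}y_0$, which accounts
for the exceptional moment. \qed

\paragraph{Proof of Theorem~\ref{Thm:matrix}.}
Put $\Omega=\sum_{k\ge1}T_ky_k/k=\sum_{d\ge0}t_d\,y_{d+1}/(d+1)!$.
Equation~(\ref{Eq:cumulant}) holds for all positive integers~$b_i$, so
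it determines every homogeneous part of $C_n$ in $u,w_1,\dots,w_n$.
If $\sum d_i=D-k$, then
$u^{2r+|l|}\prod b_i^{d_i+1}=u^k\prod(ub_i)^{d_i+1}$. Hence the
coefficient of $\prod w_i^{d_i+1}$ in $C_n$ equals
$\d^n\Phi_u/\d t_{d_1}\cdots\d t_{d_n}$ at $t=0$. The corresponding
coefficient of $E_n$ is, by definition, the same derivative of
$\cE e^\Omega$. Therefore
\begin{equation}\label{Eq:heat}
e^{\Phi_u}=\cE e^\Omega,\qquad e^\Phi=e^Ae^\Omega .
\end{equation}

On polynomials, the exponential of half the Laplacian is the convolution
with the standard Gaussian measure. So the second equality and
Lemma~\ref{Lem:Laplace} give~(\ref{Eq:matrix}).

Next, $J_ke^\Omega=y_ke^\Omega$ for all $k\ge0$, whence
$e^Qe^\Omega=e^{\widehat Q}e^\Omega$. The operator $\widehat Q$ commutes
with~$A$, and (\ref{Eq:Bernoulli}) follows from~(\ref{Eq:heat}). \qed

\section{The Toda hierarchy and the change of variables}
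\label{Sec:Toda}

We now recall what we need about the Toda hierarchy and prove
Theorem~\ref{Thm:chvar}.

Put $\xi(T,z)=\sum_{k\ge1}T_kz^k/k$ and $[z]=(z,z^2,z^3,\dots)$. For a
series $\tau$ in the $T_k$ with coefficients in $R$ or $R[[u]]$, let
$\tau_N(T,y)$ be its value at $y_0=N$. From now on $y$ stands for
$(y_1,y_2,\dots)$.

\begin{definition} (See~\cite{UT,AZ}; the times used there are $T_k/k$
and $-y_k/k$.)
The series $\tau$ is a {\em Toda $\tau$-function} if, for all
$N,N'\in\Z$,
\begin{multline}\label{Eq:bilinear}
\res\, z^{N-N'}e^{\xi(T-T',z)}\,
\tau_N(T-[z^{-1}],y)\;\tau_{N'}(T'+[z^{-1}],y')\\
=\res\, z^{N-N'}e^{\xi(y'-y,z^{-1})}\,
\tau_{N+1}(T,y+[z])\;\tau_{N'-1}(T',y'-[z]),
\end{multline}
where $\res$ is the coefficient of $z^{-1}$.
\end{definition}

For $N=N'$ and $y=y'$ the right-hand side vanishes, and we get the
bilinear identity of the KP hierarchy in the variables~$T_k$. This
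identity is polynomial in~$N$, so it holds identically in~$y_0$.

Let $G=(G_{kl})_{k,l\in\Z}$ be a matrix with invertible diagonal entries
such that $G_{kl}=0$ for $l>k$. Define $\rho_N$ by $\rho_0=1$ and
$\rho_{N+1}=G_{NN}\,\rho_N$. For partitions $\lambda$ and $\mu$ with at
most $L$ parts, put
$$
G^N_{\lambda\mu}=\rho_{N-L}\,
\det\bigl(G_{\lambda_i-i+N,\;\mu_j-j+N}\bigr)_{1\le i,j\le L}.
$$
By triangularity, this does not depend on~$L$ and vanishes unless
$\mu\subset\lambda$. These minors are the matrix elements of $G$ acting
on the semi-infinite wedge space of charge~$N$. We use the following
standard fact.

\begin{proposition}\label{Prop:Takasaki} {\rm(See~\cite{Takasaki,AZ}.)}
The series
$\tau_N=\sum_{\lambda,\mu}G^N_{\lambda\mu}\,s_\lambda(T)\,s_\mu(y)$
satisfy~{\rm(\ref{Eq:bilinear})}.
\end{proposition}

\paragraph{Proof of Theorem~\ref{Thm:chvar}.}
Consider the operators
$$
\theta=(1+ux)\frac{\d}{\d x}+\frac u2,\qquad G=e^{\theta^2/2},
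$$
and write $Gx^k=\sum_{l\le k}G_{kl}\,x^l$ for $k\in\Z$. We have
$$
\theta x^k=kx^{k-1}+u\left(k+\tfrac12\right)x^k,
$$
so each application of $\theta$ either lowers the degree or brings a
factor~$u$. It follows that $G$ is well defined, that
$G_{k,k-j}\in\Q[k][[u]]$ for each fixed~$j$, and that
$G_{kk}=e^{u^2(k+1/2)^2/2}$. Thus $\rho_N$ is the value of $e^c$ at
$y_0=N$, and $G^N_{\lambda\mu}\in\Q[N][[u]]$. By
Proposition~\ref{Prop:Takasaki}, the series
$$
\tau=\sum_{\lambda,\mu}G^{y_0}_{\lambda\mu}\,s_\lambda(T)\,s_\mu(y)
$$
is a Toda $\tau$-function with coefficients in $R[[u]]$. We will show
that $e^{\Psi_u}=\tau$.

The variable $T_k$ occurs only in $p_1,\dots,p_k$. Hence the coefficients
of $e^{\Psi_u}$ lie in $R((u))$, and we can compare the two series by
specialization. Take a specialization of size~$N$ and put $z_i=1+ux_i$.
Then $q_a=e^{au^2N}\sum_iz_i^a$. So $s_\lambda(q)$ vanishes if $\lambda$
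has more than $N$ parts, and otherwise
$$
s_\lambda(q)=e^{u^2N|\lambda|}\;
\frac{\det\bigl(z_i^{\lambda_j-j+N}\bigr)}{u^{N(N-1)/2}\,\Delta}.
$$
In the variable $z=1+ux$ we have $\theta=u(z\,\d/\d z+\frac12)$.
Let $G^{\otimes N}$ act by $G$ in each variable~$x_i$. The determinant
above is an eigenvector of $G^{\otimes N}$, and the logarithm of its
eigenvalue is
$$
\frac{u^2}2\sum_{j=1}^N\left(\lambda_j-j+N+\tfrac12\right)^2
=c+u^2f_\lambda+u^2N|\lambda| .
$$
Formula~(\ref{Eq:Schur}) and the Cauchy identity now give
$$
e^{H+c}=\Delta^{-1}G^{\otimes N}
\Bigl(\Delta\,e^{\sum_i\xi(p,z_i)}\Bigr).
$$
By the binomial formula, the first substitution in~(\ref{Eq:chvar})
amounts to
$$
\xi(p,1+ux)=\xi(T,x)-\xi(T,-1/u).
$$
Consequently,
\begin{equation}\label{Eq:Psi}
e^{\Psi_u}=\Delta^{-1}G^{\otimes N}\bigl(\Delta\,e^\Omega\bigr)
=\sum_\lambda s_\lambda(T)\;\Delta^{-1}G^{\otimes N}
\bigl(\Delta\,s_\lambda(y)\bigr).
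\end{equation}

Fix $\lambda$ and let $N\ge|\lambda|$. Then
$\Delta\,s_\lambda(y)=\det(x_i^{\lambda_j-j+N})$. Since $G$ preserves
polynomials, the Cauchy--Binet formula yields
\begin{equation}\label{Eq:Binet}
\Delta^{-1}G^{\otimes N}\bigl(\Delta\,s_\lambda(y)\bigr)
=\sum_\mu G^N_{\lambda\mu}\,s_\mu(y),
\end{equation}
where the minors are computed with $L=N$. Thus the coefficients of
$s_\lambda(T)$ in $e^{\Psi_u}$ and in $\tau$ agree for all large~$N$,
and $e^{\Psi_u}=\tau$.

The constant term $e^c$ of $\tau$ is invertible in $R[[u]]$, so $\Psi_u$
has no negative powers of~$u$. At $u=0$ we have $\theta=\d/\d x$, and
by Lemma~\ref{Lem:Laplace} the right-hand side of~(\ref{Eq:Psi}) is the
specialization of $e^Ae^\Omega=e^\Phi$. \qed

\begin{remark}\label{Rem:SZ}
Let us recover the earlier results. The series $\Psi_u$ vanishes at
$y_0=y_1=\dots=0$; denote by $U_u$ the value of $\d\Psi_u/\d y_1$ at this
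point. For a constant~$\alpha$, the coefficient of $s_\lambda(T)$ in
$\alpha+U_u$ is $\alpha G^0_{\lambda\emptyset}+G^0_{\lambda(1)}$. These
numbers are the maximal minors of a single matrix, with columns
$$
G_{\bullet,0}+\alpha G_{\bullet,-1},\quad G_{\bullet,-2},\quad
G_{\bullet,-3},\quad\dots
$$
So they satisfy the Pl\"ucker relations, and $\alpha+U_u$ is a KP
$\tau$-function. This is Theorem~1 of~\cite{Shadrin}. At $u=0$ we have
$U_u=U$ by~(\ref{Eq:linear}), and the terms of order $0$ and $1$ in
$\alpha$ of the Hirota equations give the two claims of Theorem~2
of~\cite{SZ}.
\end{remark}

\section{Virasoro constraints}
\label{Sec:Virasoro}

Our next task is to define the operators $K_k$ and to prove
Theorem~\ref{Thm:Virasoro}.

The operators $\nabla_{ij}=\d/\d M_{ji}+M_{ij}$ commute with each other.
For $k\ge0$ put
\begin{equation}\label{Eq:K}
K_k=\sum_{i_0,\dots,i_{k+1}}M_{i_0i_1}\nabla_{i_1i_2}\cdots
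\nabla_{i_{k+1}i_0},\qquad\mbox{and}\qquad K_{-1}=\tr M .
\end{equation}
Apply $K_k$ to a product of traces of powers of~$M$ using the Leibniz
rule. In each term all indices are contracted, so the term is again a
product of traces, a closed loop of indices giving $\tr M^0=y_0$. The
resulting formula does not depend on~$N$. Thus (\ref{Eq:K}) defines an
operator on~$R$, commuting with~$y_0$. Its values vanish at $M=0$ for
all~$N$, so they lie in the ideal $(y_1,y_2,\dots)$.

\paragraph{Proof of Theorem~\ref{Thm:Virasoro}.}
Denote by $L_k^0$ the operator $L_k$ at $u=0$. The vector field
$X\mapsto X^{k+1}$ on Hermitian matrices has divergence
$\sum_{i+j=k}\tr X^i\tr X^j$. Integrating by parts along this field, we
see that the integral~(\ref{Eq:matrix}) vanishes after inserting the
factor
$$
\sum_{i+j=k}\tr X^i\tr X^j+\sum_{j\ge1}T_j\tr X^{j+k}-\tr X^{k+2}
+\tr(MX^{k+1}).
$$
The operator $J_j$ inserts $\tr X^j$. The operator $\nabla_{ij}$ inserts
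$X_{ij}$, so $K_k$ inserts $\tr(MX^{k+1})$. As $N$ is arbitrary, we
obtain
\begin{equation}\label{Eq:Vir0}
(L_k^0+K_k)\,e^\Phi=0.
\end{equation}

The $L^0_k$ are the usual Virasoro operators of the Hermitian matrix
model; the relation $[L^0_k,L^0_l]=(k-l)L^0_{k+l}$ follows directly from
$[J_i,T_j]=i\,\delta_{ij}$. Further,
$[\nabla_{ij},M_{i'j'}]=\delta_{ji'}\delta_{ij'}$. In the product
$K_kK_l$, move the factor $M$ of $K_l$ to the left. Each of the $k+1$
factors $\nabla$ that it passes contributes~$K_{k+l}$, and the remaining
term is symmetric in $k$ and~$l$. Hence $[K_k,K_l]=(k-l)K_{k+l}$. The two
families commute, so the sums $L_k^0+K_k$ obey the same relations.

Now conjugate by the operator $e^{-c-Q}e^{\widehat Q}$
of~(\ref{Eq:Bernoulli}). This takes $K_k$ to $e^{-Q}K_ke^Q$. It leaves
the $J_j$ unchanged and takes $T_j$ to $T_j+[\widehat Q,T_j]$, where
$$
[\widehat Q,T_j]=-\frac u2\,J_0\,\delta_{j,1}
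+\sum_{2\nu\ge j}\frac{B_{2\nu}u^{2\nu}}{2\nu}\,
\frac{(-1)^jJ_{2\nu-j}}{(j-1)!\,(2\nu-j)!}.
$$
So it takes $L^0_k$ to~$L_k$. This proves both the constraints and the
commutation relations.

For the last claim, give $T_k$ weight~$k$. Suppose that a nonzero series
$Z$ vanishes at $t=0$ and is annihilated by all the~$\cL_k$. Take the
coefficient of the lowest power of $u$ in~$Z$, and let $Z_0$ be its part
of lowest weight. In $L^0_k+K_k$, the term $J_{k+2}$ lowers the weight
more than any other term. Hence $J_{k+2}Z_0=0$ for all $k\ge-1$. Thus
$Z_0$ does not depend on the~$T_k$, a contradiction. \qed

\paragraph{Proof of Corollary~\ref{Cor:Virasoro}.}
The $L_k$ are conjugate to the~$L_k^0$, so they obey the Virasoro
relations. At $y_1=y_2=\dots=0$ the constraints become
$L_ke^{\Phi_u}=0$, and by~(\ref{Eq:linear})
$$
e^{\Phi_u}=1+y_0\Bigl(\frac{\d F_u}{\d t_0}+\frac{u^2}{24}\Bigr)
+O(y_0^2).
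$$
Since $L_k1=\delta_{k,-1}t_0y_0+O(y_0^2)$, the coefficient of $y_0$ gives
the required equations. By the weight argument above, they determine
$\d F_u/\d t_0$ up to its constant term. Hence they determine the
polynomials $h_{g;d,b}/r!$ and all the brackets. \qed

\begin{remark}
The first derivative is essential here. Constraints were sought for $F$
in~\cite{GJV} and for its second derivative in~\cite{Shadrin}. Let $u=0$
and $J_0=0$. The dilaton equation for $F$ (see~\cite{SZ}) gives
$(L_0+j-1)\,\d^jF/\d t_0^j=0$. Suppose that a differential operator $L$
with polynomial coefficients satisfies $[L,L_{-1}]=2(L_0+j-1)$. Applying
this to the function~$1$, we get $-L_{-1}(L1)=2(j-1)$. But $L_{-1}$ is a
vector field that vanishes at the point $t_d=\delta_{d,1}$. Hence $j=1$:
for no other $j$ do the string and dilaton operators extend to a
Virasoro algebra of such operators.
\end{remark}

\section{Hirota equations and the string equation}
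\label{Sec:unique}

It remains to see to what extent the hierarchies and the string equation
determine~$\Phi$. As before, $T_k$ has weight~$k$. For $\tau=e^\Phi$,
Equation~(\ref{Eq:string}) reads
\begin{equation}\label{Eq:stringtau}
\frac{\d\tau}{\d T_1}=\Bigl(\sum_{j\ge2}T_jJ_{j-1}+y_0T_1+y_1\Bigr)\tau .
\end{equation}

\begin{lemma}\label{Lem:lowest}
Let $\tau\ne\tau'$ be KP $\tau$-functions with constant term~$1$ and
coefficients in $\C$ or~$R$. Suppose that both
satisfy~{\rm(\ref{Eq:stringtau})} with the same $y_0$ and~$y_1$. Then the
lowest weight part of $\tau'-\tau$ has the form $\gamma\,T_k$ with
$k\ge2$.
\end{lemma}

\paragraph{Proof.}
Denote this part by $Z$ and its weight by $k\ge1$. The terms of weight
$k-1$ in~(\ref{Eq:stringtau}) give $\d Z/\d T_1=0$.

Define operators $D_j$ by $\sum_jD_jz^j=\exp\sum_iz^i\,\d/\d T_i$ and put
$D_{j,i}=D_jD_i-D_{j+1}D_{i-1}$. Every KP $\tau$-function satisfies the
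Hirota equations (see \cite[Section~3]{SZ})
$$
\tau\cdot D_{j,i}\tau-D_{i-1}\tau\cdot D_{j,1}\tau
+D_j\tau\cdot D_{i-1,1}\tau=0,\qquad 2\le i\le j .
$$
Subtract the equations for $\tau$ and $\tau'$ and keep the terms of
weight $k-i-j$. In these terms $Z$ can only be paired with the constant
term~$1$, so we get $D_{j,i}Z=0$. Therefore, for $1\le i\le j$,
$$
D_jD_iZ=D_{j+1}D_{i-1}Z=\dots=D_{i+j-1}D_1Z=0 .
$$
Each $\d/\d T_i$ is a polynomial without constant term in
$D_1,D_2,\dots$. Hence all second derivatives of $Z$ vanish and
$Z=\gamma T_k$. Since $\d Z/\d T_1=0$, we have $k\ge2$. \qed

\paragraph{Proof of Theorem~\ref{Thm:main}.}
The Toda property is the case $u=0$ of Theorem~\ref{Thm:chvar}. The
string equation is the case $k=-1$ of~(\ref{Eq:Vir0}).

Suppose that $\Phi'\ne\Phi$ has all the listed properties. By
Lemma~\ref{Lem:lowest}, the lowest weight part of $e^{\Phi'}-e^\Phi$ is
$\gamma T_k$, where $k\ge2$ and $\gamma=\gamma(y_0,y)$ is a nonzero
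polynomial. Write~(\ref{Eq:bilinear}) with $T=T'=0$ and $N-N'=k-1$.
The right-hand side is the same for both $\tau$-functions, because both
equal $1$ at $T=0$. The left-hand side is the coefficient of $z^{-k}$ in
$\tau_N(-[z^{-1}],y)\,\tau_{N'}([z^{-1}],y')$. Subtracting the two
identities, we find
$$
\gamma(N,y)=\gamma(N-k+1,y')
$$
for all $N$, $y$, and~$y'$. Thus $\gamma$ is a periodic polynomial in
$y_0$ alone, that is, a constant. But $\Phi$ and $\Phi'$ both vanish when
all $y_l=0$. So $\gamma=0$, a contradiction. \qed

\paragraph{Proof of Theorem~\ref{Thm:all}.}
By~(\ref{Eq:heat}), the coefficient of $T_k$ in $e^\Phi$ is $e^Ay_k/k$,
and $e^Ay_k-y_k$ is a polynomial in $y_0,\dots,y_{k-2}$. Hence there is
exactly one choice of $y_2,y_3,\dots$ for which the coefficients of
$T_2,T_3,\dots$ in $\Phi$ agree with those in the given series. By
Lemma~\ref{Lem:lowest}, applied to the exponentials, the two series are
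then equal. \qed

\section*{Appendix: On completed cycles}

Here the simple branch points are replaced by an arbitrary collection of
completed cycles \cite{OP,SSZ}. Put
$$
f_{j,\lambda}(N)=\frac1{j!}\sum_{i\ge1}
\Bigl[\left(\lambda_i-i+N+\tfrac12\right)^j
-\left(-i+N+\tfrac12\right)^j\Bigr]
$$
and define $H_N$ by
$$
e^{H_N}=\sum_\lambda
\exp\Bigl(\sum_{j\ge2}\beta_jf_{j,\lambda}(N)\Bigr)
s_\lambda(p)\,s_\lambda(q).
$$
Then $H_0$ is the generating series for connected double Hurwitz numbers
with completed cycles, the variable $\beta_j$ marking completed
$j$-cycles. Note that $f_{2,\lambda}(N)=f_\lambda+N|\lambda|$.

For each monomial $\prod\beta_j^{k_j}$, define the moments
by~(\ref{Eq:moment}), with $h_{g;a,b}/r!$ replaced by the coefficient of
this monomial in
$\d^{m+n}H_0/\d q_{a_1}\cdots\d q_{a_m}\d p_{b_1}\cdots\d p_{b_n}$
at $p=q=0$. Put $D=\sum jk_j+|l|-n$. Form $\Phi_u$ and $\Phi$ as before,
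with an extra factor $\prod v_j^{k_j}$ in new variables~$v_j$. Finally,
let $\varphi(z)=\sum_{j\ge2}v_jz^j/j!$, and let $c_\pm$ be the series,
with coefficients polynomial in~$y_0$, that equal
$\sum_{i=1}^N\varphi(\pm u(i-\frac12))$ at $y_0=N$.

\begin{theorem}\label{Thm:completed}
With the same single exception, the moments are polynomials of degree at
most~$D$. The series $e^\Phi$ is a Toda $\tau$-function identically in
the~$v_j$, and Formula~{\rm(\ref{Eq:Bernoulli})} holds with the same $Q$
and with $c_-$ in place of~$c$. Theorem~{\rm\ref{Thm:chvar}} holds with
$H_{y_0}+c_+$ in place of $H+c$, provided that we set $\beta_j=u^jv_j$ and
omit the factor $e^{au^2y_0}$ from~{\rm(\ref{Eq:chvar})}.
\end{theorem}

\paragraph{Proof.}
We adjoin the $v_j$ to all coefficient rings and take
$G=e^{\varphi(\theta)}$. The coefficients of $G_{k,k-j}$ are still
polynomial in~$k$. The diagonal entries are now
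$e^{\varphi(u(k+1/2))}$, so that $\rho_N=e^{c_+}$ at $y_0=N$.

In place of $e^A$ we use the operator that commutes with $y_0$ and sends
$s_\lambda(y)$ to $\sum_\mu G^{y_0}_{\lambda\mu}|_{u=0}\;s_\mu(y)$.
By~(\ref{Eq:Binet}), on any given polynomial it specializes for large $N$
to $\Delta^{-1}\circ e^{\sum\varphi(\d_i)}\circ\Delta$. The determinant
$W_\lambda$ is an eigenfunction of $\sum\varphi(\d_i)$ with eigenvalue
$c_-+\sum_ju^jv_jf_{j,\lambda}(0)$, which gives the analog of
Lemma~\ref{Lem:eigen}. The proofs of Proposition~\ref{Prop:poly} and of
Formulas (\ref{Eq:heat}) and~(\ref{Eq:Bernoulli}) use only this lemma and
the commutation with~$y_0$. They carry over, with $u^{2r}$ replaced by
$\prod(u^jv_j)^{k_j}$.

Likewise, $\det(z_i^{\lambda_j-j+N})$ is an eigenvector of
$G^{\otimes N}$, and the logarithm of its eigenvalue is
$c_++\sum_ju^jv_jf_{j,\lambda}(N)$. This yields~(\ref{Eq:Psi}), and the
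rest of the proof of Theorem~\ref{Thm:chvar} is unchanged. Setting $u=0$
gives the claim about~$e^\Phi$. \qed

\bigskip

If only one $v_j$ is nonzero, the argument of Remark~\ref{Rem:SZ} returns
the Hirota equations found in \cite[Section~7]{SSZ} for one preimage
of~$0$.

\end{document}
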